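# Corner Points of the Capacity Region for the Two-Way Multi-Antenna Relay Channel with Arbitrary Relay Processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sources, S1 and S2, exchange messages over a Gaussian *two-way relay channel* (TWRC). The relay R has any number of antennas and any finite power, and it may process its signal in any way. This paper studies the *corner points* of the capacity region: if S1 transmits at its single-user uplink capacity, how fast can S2 transmit? We show that every such code must reveal to R one specific linear combination of the two codewords. For single-antenna sources with uplink SNRs $\gamma_1,\gamma_2$ and channel correlation $\rho$, the sum-rate at the corner is
$$\log\max\{(1+\gamma_1)(1+\gamma_2)-\rho\gamma_1\gamma_2,\ \rho\gamma_1\gamma_2\}$$
whenever the downlink supports it, except possibly when $\gamma_2$ lies in an explicit bounded interval. For multi-antenna sources and generic full-column-rank channels, the corner is found exactly above a finite SNR. We also show that the cut-set bound is unachievable with full-duplex adaptive encoders. Finally, analogue network coding approaches the cut-set sum-rate at the best possible order in the relay power, up to logarithmic factors.

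**Index Terms.** Analogue network coding, capacity region, corner point, lattice coding, two-way relay channel.

## I. Introduction

A relay that serves two terminals need not learn their messages. Each terminal knows what it sent, so it is enough to forward a mixture from which the other message can be extracted. The TWRC is the smallest network in which this observation matters, and it has led to several relay operations. In *analogue network coding* (ANC) [2], R amplifies what it receives. In *decode-and-forward* (DF), it decodes both messages, and in *compress-and-forward*, it quantizes its signal [4], [5]. In *physical-layer network coding* [3], it decodes only a sum of codewords.

Nested lattice codes bring the last approach within half a bit per real dimension of the cut-set bound [6]–[8]. Zhu and Gastpar [9] enlarged the lattice region by scaling the two codebooks differently. A similar scaling appears in work on the dirty multiple-access channel [10]. Multi-antenna lattice schemes were given in [11] and [12], and the latter chooses between DF and lattice decoding in each spatial direction. For a multi-antenna relay, Zhang, Liang, Chai, and Cui [1] computed the rate region of optimal linear beamforming. They compared it with DF and proposed hybrid and estimate-and-forward operations for further study.

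These works evaluate particular operations. To decide which operation is best, one needs a converse that covers all of them, and the converse used in this literature is the cut-set bound. For the one-way Gaussian relay channel, that bound was improved in [13]–[15]. In particular, Wu, Barnes, and Özgür [13] proved that no finite relay link is as good as an infinite one. The TWRC behaves differently. Its relay can remove the noise without decoding either message, so a finite downlink can be lossless in one direction. The question is what this costs the other direction. The corresponding question for the Gaussian interference channel is Costa's corner-point problem, settled by Polyanskiy and Wu [16].

This paper answers the question for the channel of [1], with no restriction on the relay or the codebooks. The main results are the following.

- We find a structure shared by all codes in which S1 reaches its uplink capacity. The relay must be able to recover the combination of the two inputs that appears in dirty-paper coding [17]. This holds even for adaptive full-duplex codes.

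- We derive an upper bound on the rate of S2 and a scheme that meets it. For single-antenna sources, put $\beta=\rho\gamma_1/(1+\gamma_1)$. At the corner, DF is optimal if $\beta\le 1/2$, and lattice decoding is optimal if $(2\beta-1)\gamma_2\ge4$. The range $0<(2\beta-1)\gamma_2<4$ is not settled in general. For multi-antenna sources at high SNR, the choice is made separately for each principal angle, with threshold $45^\circ$. To our knowledge, no exact corner point of the Gaussian TWRC was previously known where it falls short of the cut-set bound.

- For nonorthogonal single-antenna sources, we show that the two uplink capacities cannot be reached together, even with adaptation. Without adaptation, the sum-rate gap is $P_R^{-1+o(1)}$ in the relay power $P_R$, and linear beamforming attains this order.

Section II gives the model. Section III presents the decoding structure and the upper bound, and Section IV presents the scheme. Section V derives the exact and asymptotic results. Section VI gives numerical values, and Section VII concludes. Proofs are in the appendices.

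*Notation:* Logarithms are natural. $(\cdot)^T$, $(\cdot)^*$, and $(\cdot)^H$ denote transpose, conjugate, and conjugate transpose, and $\succeq$ is the semidefinite order. $\mathrm{KL}$ is relative entropy. A signal without a time index is a block of $N$ symbols, on which channel matrices act symbol by symbol. Blocks are also viewed as real vectors, with $\langle a,b\rangle=\mathrm{Re}\,a^Hb$, and $\mathrm{Cov}$ denotes their real covariance matrix. *Fresh noise* is a $\mathcal{CN}(0,I)$ vector independent of everything introduced before it.

## II. System Model

Source S$k$ has $n_k$ antennas and R has $M\ge1$ antennas. For $n=1,\dots,N$, the signals received by R and by S$k$ are
$$y(n)=H_1x_1(n)+H_2x_2(n)+z(n),\qquad u_k(n)=H_k^Tx_R(n)+z_k(n). \tag{1}$$
The matrices $H_k\neq0$ are fixed and known to all nodes. The noises are independent and $\mathcal{CN}(0,I)$. The expected time-averaged powers of $x_1,x_2,x_R$ are at most $P_1,P_2,P_R\in(0,\infty)$.

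The messages $m=(m_1,m_2)$ are independent, and $m_k$ is uniform on $e^{NR_k}$ values. Source S$k$ decodes the other message from $(m_k,u_k)$. We consider two classes of codes.

- In a *two-slot code*, the protocol of [1], $x_k$ is a function of $m_k$, and $x_R$ is an arbitrary function of $y$.
- In an *adaptive code*, all nodes are full-duplex. The input $x_k(n)$ is a function of $m_k$ and the past of $u_k$, and $x_R(n)$ is a function of the past of $y$.

The capacity regions $\mathcal C$ and $\mathcal C_{\rm ad}$ of the two classes are the closures of the sets of rate-pairs achievable with vanishing average error probability. Rates are counted per uplink symbol, so they should be halved for comparison with [1].

The uplink capacities and the downlink region are
$$C_k=\max_{K\succeq0,\ \mathrm{tr}K\le P_k}\log\det(I+H_kKH_k^H),$$
$$\mathcal C_{\rm DL}=\bigcup_{K_R\succeq 0,\ \mathrm{tr}K_R\le P_R}\left\{(R_1,R_2):\begin{array}{l}0\le R_1\le\log\det(I+H_2^TK_RH_2^*)\\ 0\le R_2\le\log\det(I+H_1^TK_RH_1^*)\end{array}\right\}.$$
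The cut-set bound states that $\mathcal C\subseteq\mathcal C_{\rm DL}\cap([0,C_1]\times[0,C_2])$. We call $R^\star$ the *corner rate* if, for every $P_R$ and every $R_2\geq 0$,
$$(C_1,R_2)\in\mathcal C\iff (C_1,R_2)\in\mathcal C_{\rm DL}\ \text{ and }\ R_2\le R^\star. \tag{2}$$
The other corner is obtained by exchanging the sources.

Let $K_1$ be the water-filling covariance that attains $C_1$, and let $\Pi$ be the orthogonal projector onto the range of $H_1$. Define
$$\Sigma=I+H_1K_1H_1^H,\quad D=I-\Sigma^{-1},\quad B=H_2^HDH_2,\quad Q_0=H_2^H\Sigma^{-1}H_2. \tag{3}$$
Then $D=\Pi D=D\Pi$ and $B+Q_0=H_2^HH_2$.

## III. Corner Point Characterization

We first identify what R must learn when $R_1=C_1$. We then turn this requirement into a bound on $R_2$.

### A. Optimal Relay Decoding Structure

For $\nu>0$ and fresh noise $z_\Omega$, let
$$\omega=H_1x_1+DH_2x_2,\qquad \Omega_\nu=\sqrt\nu\,\omega+z_\Omega. \tag{4}$$
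Write $u=u_2$ for two-slot codes and $u=(u_1,u_2)$ for adaptive codes.

**Theorem 3.1.** Fix $P_R$. Consider two-slot or adaptive codes with $N\to\infty$, vanishing error probability, and $R_1\to C_1$. For every fixed $\nu$,
$$I(m;\Omega_\nu\mid y,u)=o(N). \tag{5}$$
For two-slot codes, the conditioning on $u$ can be dropped.

*Proof:* See Appendix A.

**Remark 3.1.** By (5), an observation of $\omega$ at any fixed precision tells R essentially nothing new. In this sense, R has decoded $\omega$. The matrix $D$ is Costa's dirty-paper coefficient [17]. Here it is forced on every code, although no algebraic structure is assumed.

The proof changes the joint law of $m$ and $y$ without changing what the decoder sees. The freedom to do so is familiar from Sato's bound [18], and couplings with small mutual information were used for the one-way relay channel in [14]. Our argument first adds an observation that makes $m$ and $y$ conditionally independent. It then correlates them slightly. The information cost is of second order in the correlation, while any remaining uncertainty about $\omega$ lowers the bound on $R_1$ at first order.

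### B. Upper Bound on the Corner Rate

Let $L$ be an $M\times n_2$ matrix, and let $J,Q$ be Hermitian $n_2\times n_2$ matrices. Call $(L,J,Q)$ *admissible* if
$$J\succeq L^H\Sigma^{-1}L,\qquad Q\succeq Q_0,\qquad Q\succeq J+(H_2-L)^HD(H_2-L). \tag{6}$$
Write $\psi_K(X)=\log\det(I+KX)$.

**Theorem 3.2.** If $(C_1,R_2)\in\mathcal C$, there is a $K\succeq0$ with $\mathrm{tr}K\le P_2$ such that every admissible triple satisfies
$$R_2\le\psi_K(Q)+\psi_K(J+L^HDL)-\psi_K(J). \tag{7}$$

*Proof:* See Appendix B.

The bound does not depend on $P_R$. Besides Theorem 3.1, its proof uses the entropy continuity theorem of [16].

## IV. A Matched Lattice Relaying Scheme

There are two natural ways for R to recover $\omega$. It can decode both codewords, or the codebooks can be aligned so that $\omega$ is a lattice point up to a known transformation. The scheme below takes the better option in each spatial direction.

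For $K\succ0$, let $b_1,\dots,b_{n_2}\in[0,1)$ be the eigenvalues of $(K^{-1}+H_2^HH_2)^{-1}B$, and put
$$F(K)=\log\det(I+H_2KH_2^H)+\sum_{j}\log\max\{b_j,1-b_j\}. \tag{8}$$

**Lemma 4.1.** Let $K\succ0$ and $\mathrm{tr}K\le P_2$. Suppose that $n_2=1$ or $K^{-1}\prec H_2^HH_2$. Then $\mathcal C$ contains every pair in $\mathcal C_{\rm DL}$ with $R_1\le C_1$ and $R_2\le F(K)$.

*Proof:* See Appendix C.

For scalar channels, (8) is the larger of the DF rate and a rate from [9]. The matrix version combines that scaling with successive precoding as in [11] and space division as in [12]. The coordinates are chosen so that S1 loses no rate.

## V. Performance Analysis

### A. Exact Corner Points

First let the sources have one antenna each, with channel vectors $h_1,h_2$. Define
$$\gamma_k=\|h_k\|^2P_k,\qquad \alpha_k=\frac{\gamma_k}{1+\gamma_k},\qquad \rho=\frac{|h_1^Hh_2|^2}{\|h_1\|^2\|h_2\|^2},\qquad\beta=\rho\alpha_1 .$$

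**Theorem 5.1.** Let $n_1=n_2=1$. If $\beta\le1/2$ or $(2\beta-1)\gamma_2\ge4$, the corner rate is
$$\boxed{R^\star=\log\max\{1+(1-\beta)\gamma_2,\ \beta\gamma_2\}.} \tag{9}$$
In the remaining cases, (9) is still achievable subject to the downlink, and $(C_1,R_2)\in\mathcal C$ implies $R_2\le\log(1+\beta\gamma_2)$.

*Proof:* See Appendix D.

With $b=\rho\alpha_1\alpha_2$, (9) reads $R^\star=C_2+\log\max\{b,1-b\}$. Hence S2 loses a positive rate unless the channels are orthogonal, and no finite relay power removes this loss. For $\beta=1/2$ and $\gamma_2\to\infty$, the loss tends to one bit. Thus the half bit per real dimension conceded in [7] can be lost in full at a corner.

The next result treats the usual scalar model with equal powers, in which only the two channel gains differ.

**Corollary 5.1.** Let $M=n_1=n_2=1$, $P_1=P_2=P_R$, and $\gamma_1\le\gamma_2$.

1. If $\gamma_1\le1$, then $\mathcal C$ equals the cut-set region if and only if $\gamma_2\ge\gamma_1(1+\gamma_1)$.
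2. If $\gamma_1>4$, then $\mathcal C$ equals the cut-set region if and only if $\gamma_2\ge(1+\gamma_1)^2/\gamma_1$.

*Proof:* See Appendix D.

Now allow multi-antenna sources, and let $H_2$ have full column rank. Let $\rho_1,\dots,\rho_{n_2}$ be the eigenvalues of $(H_2^HH_2)^{-1}H_2^H\Pi H_2$. They are the squared cosines of the principal angles between the two received signal spaces, padded with zeros if necessary.

**Theorem 5.2.** Suppose that no $\rho_j$ equals $1/2$. There is a finite $P_0$, depending only on $H_1,H_2$, such that for all $P_1,P_2\ge P_0$ the corner rate is exactly
$$R^\star=\max_{K\succ0,\ \mathrm{tr}K\le P_2}F(K). \tag{10}$$
As $P_1,P_2\to\infty$, the loss $C_2-R^\star$ tends to $-\sum_j\log\max\{\rho_j,1-\rho_j\}$.

*Proof:* See Appendix E.

### B. Adaptive Encoders

A full-duplex source can use what it has heard from R. Applying Theorem 3.1 in both directions shows that this does not close the gap to the cut-set bound.

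**Theorem 5.3.** If $n_1=n_2=1$ and $\rho>0$, then $(C_1,C_2)\notin\mathcal C_{\rm ad}$ for every finite $P_R$.

*Proof:* See Appendix F.

In particular, the cut-set bound of the full-duplex scalar TWRC with the same SNR on all four links is not tight at any positive SNR.

### C. Asymptotic Results

Finally, let $\Delta(P_R)=C_1+C_2-\max_{\mathcal C}(R_1+R_2)$, with the uplink fixed.

**Theorem 5.4.** If $n_1=n_2=1$ and $\rho>0$, there are $c_1,c_2>0$ such that, for all large $P_R$,
$$\frac{c_1}{P_R\log^2P_R}\le\Delta(P_R)\le\frac{c_2}{P_R}. \tag{11}$$
The upper bound is attained by ANC with linear beamforming.

*Proof:* See Appendix G.

Thus no nonlinear relay improves the exponent with which the linear relays of [1] approach the cut-set sum-rate.

## VI. Numerical Results

The table evaluates (9), in bits, for $\gamma_1=\gamma_2=100$. Theorem 5.1 applies to every column. With a sufficiently strong downlink, the cut-set bound is $C_2=6.66$ throughout.

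| $\rho$ | 0.1 | 0.5 | 0.8 | 0.95 | 1 |
|---|---|---|---|---|---|
| DF | 6.51 | 5.69 | 4.45 | 2.80 | 0.99 |
| Lattice decoding of $\omega$ | 3.31 | 5.63 | 6.31 | 6.56 | 6.63 |
| Corner rate $R^\star$ | 6.51 | 5.69 | 6.31 | 6.56 | 6.63 |

The loss is largest at moderate correlation, where the two signals are neither easy to separate nor well aligned.

## VII. Conclusion and Future Work

A finite-power relay can carry one direction at full uplink capacity only if it can recover the dirty-paper combination of the two inputs. This fact gives exact corner points for the Gaussian TWRC, and it identifies when DF or lattice decoding is best among all relay operations.

The full capacity region remains unknown, since we have not determined the boundary between the corners. Two narrower questions also remain. The first is the corner rate for $0<(2\beta-1)\gamma_2<4$, where time-sharing with power control can improve on (9). The second is whether (9) continues to hold for adaptive codes.

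## Appendix A: Proof of Theorem 3.1

Throughout the appendices, $c$ denotes a constant that may change from line to line. It may depend on $H_1,H_2,P_1,P_2$ and on fixed auxiliary matrices. It does not depend on the code, $N$, $P_R$, or the parameters $\epsilon,\theta,\lambda$ below. We begin with a coupling lemma.

**Lemma A.1.** Let $X,Y$ be square-integrable random vectors in $\mathbb R^d$, where $Y$ has a positive density and finite entropy. For $\theta>0$, put $\bar\Gamma=\mathbb E\,\mathrm{Cov}(X\mid\sqrt\theta X+g)$, where $g\sim\mathcal N(0,I)$ is independent of $X$. There is a symmetric $T\succ0$ with
$$\mathrm{tr}\,T^2\le\mathbb E\|Y\|^2,\qquad\log\det T\ge h(Y)-\tfrac d2\log(2\pi e),$$
such that for each $\lambda\in(0,1/2]$, some coupling of $X$ and $Y$ satisfies $I(X;Y)\le d\lambda^2$ and
$$\mathbb E\langle X-\mathbb EX,Y-\mathbb EY\rangle\le-\lambda\sqrt\theta\,\mathrm{tr}(\bar\Gamma T)+\tfrac{\lambda^2}2\big(\mathbb E\|X\|^2+\mathbb E\|Y\|^2\big).$$

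*Proof:* We attach a standard Gaussian vector to each variable and then correlate the two Gaussians.

For $Y$, use successive conditional quantiles (the Knothe–Rosenblatt map) to write $Y_j=\phi_j(g'_1,\dots,g'_j)$, with $g'$ standard Gaussian. Each $\phi_j$ is increasing and locally absolutely continuous in its last argument. The matrix $\mathbb E[Yg'^T]$ is lower triangular. By Gaussian integration by parts, its diagonal entries are $\mathbb E\,\partial_j\phi_j$. Jensen's inequality and a change of variables give
$$\log\det\mathbb E[Yg'^T]\ge\sum_j\mathbb E\log\partial_j\phi_j=h(Y)-h(g').$$
Take the polar decomposition $\mathbb E[Yg'^T]=TO$ and put $g_Y=Og'$. Then $\mathbb E[Yg_Y^T]=T$, and Bessel's inequality gives the bound on $\mathrm{tr}\,T^2$.

For $X$, let $\xi_t=tX+W_t$, with $W$ an independent Brownian motion. By the innovations theorem [20, Ch. 7], $\xi_t-\int_0^t\mathbb E[X\mid\xi_s]\,ds$ is a standard Brownian motion. Here we used that $\xi_s$ is a sufficient statistic for the path up to time $s$. Hence
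$$g_X=\theta^{-1/2}\Big(W_\theta+\int_0^\theta(X-\mathbb E[X\mid\xi_s])\,ds\Big)$$
is standard Gaussian. Since the expected conditional covariance decreases with $s$,
$$T_X:=\mathbb E[Xg_X^T]=\theta^{-1/2}\int_0^\theta\mathbb E\,\mathrm{Cov}(X\mid\xi_s)\,ds\succeq\sqrt\theta\,\bar\Gamma .$$

Now make $(g_X,g_Y)$ jointly Gaussian with cross-covariance $-\lambda I$. Draw $X$ from its conditional law given $g_X$, and compute $Y$ from $g_Y$. Data processing gives
$$I(X;Y)\le-\tfrac d2\log(1-\lambda^2)\le d\lambda^2.$$
Expand $\mathbb E[X\mid g_X]$ and $Y$ in Hermite polynomials. By Mehler's formula, the inner product of their degree-$k$ parts enters the covariance with the factor $(-\lambda)^k$. Degree one contributes $-\lambda\,\mathrm{tr}(T_XT)$. By Cauchy–Schwarz, the higher degrees contribute at most $\lambda^2(\mathbb E\|X\|^2\,\mathbb E\|Y\|^2)^{1/2}$. ∎

Consider a code satisfying
$$I(m_1;u\mid m_2)\ge N(C_1-\epsilon),\qquad0<\epsilon\le1/4. \tag{12}$$
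By Fano's inequality, the codes in the theorem satisfy (12) with $\epsilon\to0$.

**Step 1: An inequality for changes of coupling.** Let $w=H_1x_1+H_2x_2$, which is a function of $(m,u)$. For both classes of codes, the law $\mathsf P$ of $(m,y,u)$ has density
$$p(m,y,u)=p(m)\,\pi^{-MN}e^{-\|y-w\|^2}\kappa(y,u), \tag{13}$$
where $\kappa>0$ is the product of the downlink densities.

Define $\mathsf P^0$ by running the same code with $y(n)$ drawn from $\mathcal{CN}(H_2x_2(n),\Sigma)$. Under $\mathsf P^0$, the message $m_1$ is independent of $(m_2,y,u)$. The log-likelihood ratio $\ell=\log(d\mathsf P/d\mathsf P^0)$ is
$$\begin{aligned}\ell&=NC_1-\|y-w\|^2+\|\Sigma^{-1/2}(y-H_2x_2)\|^2\\&=2\langle y,\omega\rangle+f_1(y)+f_2(m,u)\end{aligned} \tag{14}$$
for some integrable $f_1,f_2$. If $\bar K_1$ is the time-averaged second-moment matrix of $x_1$, then
$$\mathbb E\,\ell=NC_1+N\,\mathrm{tr}\big(H_1^H\Sigma^{-1}H_1(\bar K_1-K_1)\big)\le NC_1, \tag{15}$$
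by the first-order optimality of $K_1$.

Let $\tilde{\mathsf P}$ be any law with the same $(m,u)$ and $(y,u)$ marginals as $\mathsf P$. Then
$$I(m_1;u\mid m_2)\le\mathrm{KL}(\mathsf P_{m,u}\|\mathsf P^0_{m,u})\le\mathrm{KL}(\tilde{\mathsf P}\|\mathsf P^0)=\mathrm{KL}(\tilde{\mathsf P}\|\mathsf P)+\tilde{\mathbb E}\,\ell .$$
The terms $f_1,f_2$ have the same means under $\mathsf P$ and $\tilde{\mathsf P}$. Thus (12), (14), and (15) give
$$-N\epsilon\le\mathrm{KL}(\tilde{\mathsf P}\|\mathsf P)+2\tilde{\mathbb E}\langle y,\omega\rangle-2\mathbb E\langle y,\omega\rangle. \tag{16}$$

**Step 2: Making $m$ and $y$ conditionally independent.** Fix $\theta\in(0,1]$. With fresh noise $z_v$, let
$$v=\sqrt\theta\,w+y/\sqrt\theta+z_v .$$
The terms in $\langle y,w\rangle$ cancel in $\|y-w\|^2+\|v-\sqrt\theta w-y/\sqrt\theta\|^2$. By (13), $m$ and $y$ are therefore independent given $(u,v)$, and $y$ has a positive conditional density.

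Both $\omega$ and $\Pi y$ lie in the same real space of dimension $d=2N\,\mathrm{rank}H_1$. Let $C_u<\infty$ be the capacity of the downlink from R to the output $u$, and put $\zeta=z/\sqrt\theta+z_v$. The information $I(z;u\mid m)$ is at most $h(u)$ minus the entropy of the downlink noise, so it is at most $NC_u$. Therefore
$$\begin{aligned}h(\Pi y\mid u,v)&=h(\Pi z\mid m,u,\zeta)\ge h(\Pi z\mid\zeta)-I(z;u\mid m)\\&\ge\tfrac d2\log\frac{\pi e\theta}{1+\theta}-NC_u.\end{aligned} \tag{17}$$
This is the only place where the relay power constraint is used.

**Step 3: Correlating them again.** For each value of $(u,v)$, apply Lemma A.1 to the conditional laws of $\omega$ and $\Pi y$. The construction is explicit and measurable in $(u,v)$. Complete the coupling by drawing $m$ given $(\omega,u,v)$ and, independently, $y$ given $(\Pi y,u,v)$, from their original conditional laws.

The resulting law preserves the marginals of $(m,u,v)$ and $(y,u,v)$. By Step 2, its divergence from the original law equals the new conditional mutual information between $m$ and $y$, which is at most $d\lambda^2$. Dropping $v$ cannot increase this divergence.

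The matrices $T=T(u,v)$ satisfy, by (17),
$$\mathbb E\,\mathrm{tr}\,T^2\le cN,\qquad\mathbb E\log\det T\ge\tfrac d2\log(\theta/4)-NC_u. \tag{18}$$
Under the original law, let $\xi=\sqrt\theta\,\omega+g$ with independent $g\sim\mathcal N(0,I_d)$, and put
$$\Gamma=\mathrm{Cov}(\omega\mid y,u,v,\xi).$$
The matrix $\bar\Gamma$ of the lemma dominates $\mathbb E[\Gamma\mid u,v]$. So (16) yields
$$-N\epsilon\le cN\lambda^2-2\lambda\sqrt\theta\;\mathbb E\,\mathrm{tr}(\Gamma T).$$
Taking $\lambda=\sqrt\epsilon$, we obtain
$$\mathbb E\,\mathrm{tr}(\Gamma T)\le cN\sqrt{\epsilon/\theta}. \tag{19}$$

**Step 4: Conclusion.** Given $y$, observing $v$ is equivalent to observing $\sqrt\theta w+z_v$. The power constraints thus give
$$I(m;v,\xi\mid y,u)\le c\theta N. \tag{20}$$
By the Gaussian maximum-entropy bound,
$$I(m;\Omega_\nu\mid y,u)\le c\theta N+\tfrac12\mathbb E\log\det(I+2\nu\Gamma). \tag{21}$$

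Fix $\eta\in(0,1)$, and let $k$ be the number of eigenvalues of $T$ below $\eta$. Since $\log\det T\le k\log\eta+\mathrm{tr}\,T^2$, (18) gives
$$\frac{\mathbb Ek}{N}\le\frac{c\log(4/\theta)+C_u}{\log(1/\eta)}.$$
Split the space into the span of these $k$ eigenvectors and its complement, and apply Fischer's determinant inequality. Use $\log(1+x)\le\sqrt x$ on the first part and $\log(1+x)\le x$ on the second. This gives
$$\log\det(I+2\nu\Gamma)\le\sqrt{2\nu k\,\mathrm{tr}\,\Gamma}+\frac{2\nu}{\eta}\mathrm{tr}(\Gamma T).$$
Since $\mathbb E\,\mathrm{tr}\,\Gamma\le cN$, (19) and (21) imply
$$\frac1NI(m;\Omega_\nu\mid y,u)\le c\theta+c\sqrt{\nu\,\mathbb Ek/N}+\frac{c\nu}{\eta}\sqrt{\epsilon/\theta}.$$
Let $N\to\infty$, then $\eta\to0$, and then $\theta\to0$. This proves (5). For two-slot codes, $u$ is independent of $(m,\Omega_\nu)$ given $y$, which proves the last assertion. ∎

## Appendix B: Proof of Theorem 3.2

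For a two-slot code and $X\succeq0$, let $G(X)=I(m_2;X^{1/2}x_2+z')$, with fresh noise $z'$. If $\bar K$ is the time-averaged second-moment matrix of $x_2$, then
$$G(X+X')-G(X)\le N\big[\psi_{\bar K}(X+X')-\psi_{\bar K}(X)\big],\qquad X'\succeq0. \tag{22}$$
Indeed, the left side is the information in a second observation, with matrix $X'$, given the first. Subtract from the second observation its best time-invariant linear estimate from the first, and apply the Gaussian maximum-entropy bound.

For $J\succeq L^H\Sigma^{-1}L$, define an auxiliary observation with fresh noises:
$$r(L,J)=\big(H_1x_1+Lx_2+z',\ (J-L^H\Sigma^{-1}L)^{1/2}x_2+z''\big).$$

**Lemma B.1.** If a two-slot code satisfies (12), then $r=r(L,J)$ satisfies
$$N(C_1-\epsilon)\le I(m_1;r\mid m_2)\le NC_1,$$
$$I(m_2;r\mid m_1)=G(J+L^HDL),\qquad|I(m_2;r)-G(J)|\le cN\sqrt\epsilon .$$

*Proof:* The first claim holds because $I(m_1;r\mid m_2)=I(m_1;y\mid m_2)\ge I(m_1;u\mid m_2)$. The second follows by subtracting $H_1x_1$.

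For the third, (12) and (15) give
$$\mathrm{KL}\big(H_1x_1+z'\,\big\|\,\mathcal{CN}(0,\Sigma)^{\otimes N}\big)=\mathbb E\,\ell-I(m_1;y\mid m_2)\le N\epsilon .$$
We use two known results on the quadratic Wasserstein distance $W_2$.

- If $\mu_0$ is a real Gaussian law whose largest covariance eigenvalue is $\sigma^2$, then $W_2^2(\mu,\mu_0)\le2\sigma^2\,\mathrm{KL}(\mu\|\mu_0)$ [19].
- Let $X,X'\in\mathbb R^d$ have second moments at most $dP$, and let $Z\sim\mathcal N(0,\sigma^2I)$ be independent of them. Then [16, Cor. 4]
$$|h(X+Z)-h(X'+Z)|\le\frac{3\sqrt{d(\sigma^2+P)}+4\sqrt{dP}}{\sigma^2}\,W_2(X+Z,X'+Z).$$

Form $r^G$ from $r$ by replacing $x_1$ with i.i.d. $\mathcal{CN}(0,K_1)$ symbols. Since $x_2$ is independent of $x_1$, the first result gives $W_2(r,r^G)\le c\sqrt{N\epsilon}$. By the second, the replacement changes each of $h(r)$ and $h(r\mid m_2)=h(H_1x_1+z')+h(z'')$ by at most $cN\sqrt\epsilon$. Finally, $I(m_2;r^G)=G(J)$. ∎

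Take reliable codes with rates tending to $(C_1,R_2)$, and pass to a subsequence along which $\bar K\to K$. Fix an admissible triple. By continuity, we may add a small multiple of $I$ to $Q$ and assume that the last inequality in (6) is strict. Put $r=r(L,J)$ and $r_+=r(H_2,Q)$, taking the first component of $r_+$ to be $y$.

We claim that $r$ is a degraded version of $(r_+,\Omega_\nu)$ for large $\nu$. Call $\|Ax\|^2$ the *form* of a linear observation $Ax$ in standard Gaussian noise. One such observation can be simulated from another if its form is everywhere at most that of the other. In the variables $(\omega,x_2)$, the form of $r$ is
$$\|\omega+(L-DH_2)x_2\|^2+x_2^H(J-L^H\Sigma^{-1}L)x_2 .$$
On $\omega=0$, its matrix is
$$J+(H_2-L)^HD(H_2-L)-H_2^H(D-D^2)H_2 .$$
For $r_+$, the corresponding matrix is $Q-H_2^H(D-D^2)H_2$, which is strictly larger. By the Schur complement criterion, adding $\nu\|\omega\|^2$ to the form of $r_+$ makes it dominate that of $r$ for some finite $\nu$. This $\nu$ does not depend on $N$, and the claim follows.

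Fano's inequality and the claim now give
$$\begin{aligned}NR_2-o(N)&\le I(m_2;r_+,\Omega_\nu\mid m_1)\\&=I(m;r_+,\Omega_\nu)-I(m_1;r_+,\Omega_\nu)\\&\le I(m;r_+)+I(m;\Omega_\nu\mid y)-I(m_1;r).\end{aligned}$$
The last step also uses $h(\Omega_\nu\mid r_+)\le h(\Omega_\nu\mid y)$. The middle term is $o(N)$ by Theorem 3.1. By Lemma B.1 and the chain rule,
$$I(m;r_+)=NC_1+G(Q)+o(N),$$
$$I(m_1;r)=NC_1+G(J)-G(J+L^HDL)+o(N).$$
Hence $NR_2\le G(Q)+G(J+L^HDL)-G(J)+o(N)$. Two applications of (22) give (7). ∎

## Appendix C: Proof of Lemma 4.1

We use the following consequence of [21, Thms. 2 and 3], with $\mathbb C^N$ viewed as $\mathbb R^{2N}$. For any finite set of second moments, there are nested lattices that attain them as $N\to\infty$ and have two properties.

- The rate of each nested pair tends to the logarithm of the ratio of its second moments.
- Nearest-point decoding of each lattice is reliable under any fixed linear combination of Gaussian noise and independent Voronoi-uniform vectors, provided its power is below the second moment of that lattice.

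**Coordinates.** Restrict $x_1$ to the range of $K_1$, on which $H_1$ is injective. Change the input coordinates so that
$$K_1^{-1}+H_1^HH_1=I,\qquad K^{-1}+H_2^HH_2=I .$$
By a singular value decomposition, we may also make $H_1^HH_2$ rectangular diagonal and nonnegative. In these coordinates $D=H_1H_1^H$, so the diagonal entries are $\sqrt{b_j}$. For an index present at only one source, set $b_j=0$ and omit the missing stream.

For uncorrelated inputs with covariances $K_1$ and $K$, the linear minimum mean-square error covariance given $y$ is
$$\begin{bmatrix}I&H_1^HH_2\\H_2^HH_1&I\end{bmatrix}^{-1}.$$
Thus R can estimate each of
$$x_{1j}+\sqrt{b_j}\,x_{2j},\qquad\sqrt{1-b_j}\,x_{2j} \tag{23}$$
with error variance one.

Define the streams $s_{1j}=x_{1j}$ and $s_{2j}=\sqrt{\max\{b_j,1-b_j\}}\,x_{2j}$. Their target covariances $\tilde K_1,\tilde K_2$ satisfy
$$\log\det\tilde K_1=C_1,\qquad\log\det\tilde K_2=F(K).$$
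Both covariances exceed $I$. For $\tilde K_1$, this follows from $K_1^{-1}\prec I$. If $n_2=1$, then $\tilde K_2\ge1+KQ_0>1$. Otherwise the hypothesis gives $K\succ2I$, and hence $\tilde K_2\succ I$. We can therefore write $\tilde K_k=U_k\,\mathrm{diag}(\delta_{kj})\,U_k^H$, with $U_k$ unit lower triangular and every $\delta_{kj}>1$.

**Encoding.** For small $\eta>0$, choose a fine lattice $\Lambda$ with second moment $1+\eta$ and sublattices $\Lambda_{kj}$ with second moments $(1-\eta)\delta_{kj}$. The message of S$k$ is a tuple of cosets $t_{kj}\in\Lambda/\Lambda_{kj}$. With independent Voronoi-uniform dithers $d_{kj}$, form successively
$$e_{kj}=\Big[t_{kj}+d_{kj}-\sum_{i<j}U_k(j,i)e_{ki}\Big]\bmod\Lambda_{kj},\qquad s_k=U_ke_k .$$
The $e_{kj}$ are independent and Voronoi-uniform, so the power constraints hold with slack. Also, $s_{kj}-d_{kj}\in t_{kj}+\Lambda_{kj}\subset\Lambda$. As $\eta\to0$, the rates approach $C_1$ and $F(K)$.

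**Relay decoding.** If $b_j>1/2$, the first quantity in (23) is $s_{1j}+s_{2j}$, and R decodes it. Otherwise the second quantity is $s_{2j}$. The relay then decodes it, cancels it from the first, and decodes $s_{1j}$. Each step is reliable because the error power is asymptotically at most one.

The two sources have independent dithers. By Markov's inequality, both power constraints hold with probability bounded away from zero. So the dithers can be fixed while keeping vanishing error. Smaller rates are obtained in the same way after choosing random subsets of the messages.

**Downlink.** The decoded tuple, together with either message, determines the other message. As in [5], assign an independent Gaussian codeword to each tuple. Source S2 has $e^{NR_1}$ candidates and S1 has $e^{NR_2}$. Both decode reliably at rates in the interior of $\mathcal C_{\rm DL}$. Taking the closure completes the proof. ∎

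## Appendix D: Proofs of Theorem 5.1 and Corollary 5.1

Rescale the source inputs so that the uplink vectors have unit norm and the powers are $\gamma_1,\gamma_2$. Then $D=\alpha_1\Pi$, $B=\beta$, and $Q_0=1-\beta$. Lemma 4.1 with $K=\gamma_2$ gives the achievability of (9).

For the converse, take $L=\tau\Pi h_2$. The conditions (6) become
$$J\ge\tau^2\beta(1/\alpha_1-1),\qquad Q\ge1-\beta,\qquad Q\ge J+(1-\tau)^2\beta .$$
The right side of (7) increases with the scalar $K$, so
$$R_2\le\log\frac{(1+\gamma_2Q)\big(1+\gamma_2(J+\tau^2\beta)\big)}{1+\gamma_2J}. \tag{24}$$
The choice $\tau=J=0$ and $Q=\max\{\beta,1-\beta\}$ proves (9) for $\beta\le1/2$. For $\beta>1/2$, it gives the bound $\log(1+\beta\gamma_2)$.

Next, for $0<\tau<1$, choose
$$J=\tau(1-\tau)\beta-1/\gamma_2,\qquad Q=(1-\tau)\beta-1/\gamma_2 .$$
The right side of (24) then equals $\log(\beta\gamma_2)$. The choice is admissible provided that
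$$1/\gamma_2\le\min\{\beta\tau(1-\tau/\alpha_1),\ 2\beta-1-\beta\tau\}. \tag{25}$$
Take $\tau=(2\beta-1)/(2\beta)$. Since $\alpha_1\ge\beta$ and $2\beta-1\le\beta^2$, we have $\tau/\alpha_1\le1/2$. The right side of (25) is thus at least $(2\beta-1)/4$. This proves the theorem.

In the corollary, the cut-set region is the square $[0,C_1]^2$. It equals $\mathcal C$ exactly when $(C_1,C_1)\in\mathcal C$. Here $\beta=\alpha_1$, and part 1 follows from (9).

For part 2, the stated condition is $\log(\beta\gamma_2)\ge C_1$, so it is sufficient. For necessity, take $\tau=\beta/2$. As $\beta>2/3$, (25) reduces to $\gamma_2\ge4/\beta^2$. Increasing $P_2$ cannot shrink $\mathcal C$, so for every $\gamma_2$ we get
$$R_2\le\log\max\{\beta\gamma_2,\,4/\beta\}.$$
Since $4/\beta<\gamma_1/\beta=e^{C_1}$, the condition is necessary. ∎

## Appendix E: Proof of Theorem 5.2

Let $\mathcal K$ be the compact set of $K\succeq0$ with $\mathrm{tr}K\le P_2$ and
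$$\psi_K(H_2^HH_2)\ge C_2-n_2\log2 .$$
We have $C_2=n_2\log P_2+O(1)$, and every eigenvalue of $K$ is at most $P_2$. Hence, for large $P_2$, every $K\in\mathcal K$ is invertible, with $\|K^{-1}\|=O(1/P_2)$ uniformly.

The water-filling covariance of S2 has $F\ge C_2-n_2\log2$, while $F$ is smaller than this outside $\mathcal K$. So the maximum in (10) is attained in $\mathcal K$. It is achievable by Lemma 4.1. As $P_1,P_2\to\infty$, we have $D\to\Pi$, and therefore $b_j\to\rho_j$ uniformly on $\mathcal K$. This gives the stated limit.

Suppose that $(C_1,R_2)\in\mathcal C$ with $R_2$ above (10), and take $K$ from Theorem 3.2. The admissible triple $(0,0,H_2^HH_2)$ shows that $K\in\mathcal K$. Conditions (6) and (7) are invariant under a change of coordinates for $x_2$. Choose coordinates in which
$$K^{-1}+H_2^HH_2=I,\qquad B=\mathrm{diag}(b_j).$$
Then $Q_0=\mathrm{diag}(1-b_j)-K^{-1}$. Set
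$$L=\Pi H_2\,\mathrm{diag}(\tau_j),\qquad J=\mathrm{diag}(t_j)-K^{-1},\qquad Q=\mathrm{diag}(q_j)-K^{-1},$$
where
$$(\tau_j,t_j,q_j)=\begin{cases}(0,\ 1-2b_j,\ 1-b_j),&b_j<1/2,\\[2pt]\big(1-\frac1{2b_j},\ \frac12-\frac1{4b_j},\ \frac12\big),&b_j>1/2.\end{cases}$$
In both cases $q_j=t_j+(1-\tau_j)^2b_j\ge1-b_j$, which gives the last two conditions in (6).

Since no $\rho_j$ equals $1/2$, the $t_j$ stay bounded away from zero at large powers. Meanwhile $K^{-1}\to0$, and $L^H\Sigma^{-1}L\to0$ because $\Pi\Sigma^{-1}\Pi\to0$. Both limits are uniform on $\mathcal K$. Thus the first condition in (6) holds once $P_1,P_2\ge P_0$.

Now (7) gives
$$R_2\le\log\det K+\sum_j\log\frac{q_j(t_j+\tau_j^2b_j)}{t_j}=\log\det K+\sum_j\log\max\{b_j,1-b_j\}.$$
In these coordinates the right side is $F(K)$, a contradiction. ∎

## Appendix F: Proof of Theorem 5.3

Normalize the uplink as in Appendix D, and suppose that reliable adaptive codes approach $(C_1,C_2)$. Theorem 3.1 applies to both
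$$x_1+\alpha_1(h_1^Hh_2)x_2\qquad\text{and}\qquad x_2+\alpha_2(h_2^Hh_1)x_1 .$$
These combinations are linearly independent, because $\rho\alpha_1\alpha_2<1$. Let $y'=h_1x_1-h_2x_2+z'$, with fresh noise. It can be simulated from sufficiently precise observations of the two combinations. Those observations have independent noises, so their joint conditional information is at most the sum of the two terms (5). Hence $I(m;y'\mid y,u)=o(N)$.

The expression
$$\|y-h_1x_1-h_2x_2\|^2+\|y'-h_1x_1+h_2x_2\|^2$$
has no cross term between $x_1$ and $x_2$, and $x_k$ is a function of $(m_k,u)$. By (13), $m_1$ and $m_2$ are independent given $(y,y',u)$. Fano's inequality then gives
$$H(m\mid y,y',u)=H(m_1\mid m_2,y,y',u)+H(m_2\mid m_1,y,y',u)=o(N).$$
Consequently, $N(C_1+C_2)\le I(m;y,u)+o(N)$.

Let $V$ be the time-averaged second-moment matrix of $(x_1(n),x_2(n))$, and put $H=[h_1,h_2]$. The input $x_R(n)$ is determined by the past of $y$. So the chain rule and the Gaussian maximum-entropy bound give
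$$I(m;y,u)\le N\log\det(I+HVH^H),$$
$$I(m_1;y,u\mid m_2)\le\sum_n\big[h(y(n)\mid x_2(n))-h(z(n))\big]\le N\log\Big(1+\gamma_1-\frac{|V_{12}|^2}{\gamma_2}\Big).$$
As $R_1\to C_1$, the second bound forces $V_{12}\to0$. The first then yields
$$C_1+C_2\le\log\big((1+\gamma_1)(1+\gamma_2)-\rho\gamma_1\gamma_2\big),$$
which is false for $\rho>0$. ∎

## Appendix G: Proof of Theorem 5.4

**Upper bound.** Let $x_R=Ay$. If $\rho<1$, choose $A$ with $h_1^TA=a_0h_2^H$ and $h_2^TA=a_0h_1^H$. If $\rho=1$, choose $A=a_0h_1^*h_1^H$. The power constraint allows $a_0^2$ to be proportional to $P_R$. After self-interference cancellation, the end-to-end SNRs are $\gamma_k-O(1/P_R)$.

**Lower bound.** We may assume that $\Delta<1/P_R$. Take any $\epsilon\in(\Delta,1/P_R)$ and put $\theta=1/\log P_R$, so that $\sqrt\epsilon\le\theta\le1$ for large $P_R$. Some two-slot code satisfies (12) in both directions. Normalize the uplink as in Appendix D, and use $v,\xi,\Gamma,T$ from Appendix A, with $d=2N$. Conditioning on $u$ is redundant once $y$ is given.

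We first show that most eigenvalues of $\Gamma$ are bounded away from zero. Affine estimation of $x_k$ from $y$ has mean-square error per symbol at most $\sigma_k^2$, where
$$\sigma_1^2=\frac{\gamma_1}{1+(1-\rho\alpha_2)\gamma_1},\qquad\sigma_2^2=\frac{\gamma_2}{1+(1-\beta)\gamma_2}.$$
Let $y''=\sqrt\beta\,x_2+z''$, with fresh noise. Then $y=r(h_2,1-\beta)$ up to an independent noise component, and $(y,y'')=r(h_2,1)$. Also, $G(1)=I(m_2;y\mid m_1)\ge N(C_2-\epsilon)$. Lemma B.1 and (22) give
$$I(m;y''\mid y)\ge G(1)-G(1-\beta)-cN\sqrt\epsilon\ge N\log(1+\beta\sigma_2^2)-c\theta N .$$
By (20), the same lower bound holds for $I(m;y''\mid y,v,\xi)$, with a larger $c$.

Let $\mu$ be a uniformly chosen eigenvalue of $2\,\mathrm{Cov}(x_2\mid y,v,\xi)$. The estimation bound and the maximum-entropy bound give
$$\mathbb E\mu\le\sigma_2^2,\qquad\mathbb E\log(1+\beta\mu)\ge\log(1+\beta\sigma_2^2)-c\theta .$$
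The gap between $\log(1+\beta\mu)$ and its tangent at $\sigma_2^2$ thus has mean at most $c\theta$. By strict concavity, $\mu$ lies outside any fixed neighborhood of $\sigma_2^2$ with probability $O(\theta)$. The same argument, with the same conditioning, applies to $x_1$ and $\sigma_1^2$.

Now $\omega=h_1(x_1+ax_2)$, where $a=\alpha_1h_1^Hh_2$ and
$$|a|^2\sigma_2^2/\sigma_1^2=\rho\alpha_1\alpha_2<1 .$$
Intersect the spans of the eigenvectors with typical eigenvalues for the conditional covariances of $x_1$ and $ax_2$. In each direction of this intersection, the conditional standard deviation of $x_1$ exceeds that of $ax_2$ by a fixed positive amount, provided the neighborhoods are small enough. By the triangle inequality and the min–max principle, there is a constant $c_0>0$ such that the number $k$ of eigenvalues of $\Gamma$ below $c_0$ satisfies $\mathbb Ek\le c\theta N$.

Apply Hadamard's inequality to $T$ in an eigenbasis of $\Gamma$, and put $\chi=\sqrt{\epsilon/\theta}\le1$. Use $\log x\le x^2$ in the $k$ exceptional directions and $\log x\le\log\chi+x/\chi$ in the others. This gives
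$$\log\det T\le(2N-k)\log\chi+\frac{\mathrm{tr}(\Gamma T)}{c_0\chi}+\mathrm{tr}\,T^2 .$$
Take expectations and use (18), (19), and $C_u\le\log P_R+c$. We obtain
$$-\log(P_R/\theta)-c\le(1-c\theta)\log(\epsilon/\theta).$$
Since $\theta\log(P_R/\theta)$ is bounded, it follows that $\epsilon\ge c_1\theta^2/P_R$ for some $c_1>0$. Letting $\epsilon\downarrow\Delta$ proves (11). ∎
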